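\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Points of Odd Degree on Hypersurfaces Containing a Conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we construct zero-cycles of degree one on hypersurfaces of even degree $d$ in $\pp^n$ over a number field, when $3n\ge 2d+10$. We assume that the hypersurface lies in a dense open set of the parameter space, that it contains a conic, and that it satisfies a local condition at each place where the conic is insoluble. No unproved conjecture is used. For every conic over $\Q$, the result applies to a positive proportion of the hypersurfaces containing it. We end with a worked example in which the hypersurfaces are of general type.
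\end{abstract}

\section{Introduction}

For a smooth projective variety $X$ over a number field $k$, a conjecture of Colliot-Th\'el\`ene, Sansuc, Kato and Saito states that the Brauer--Manin obstruction is the only obstruction to the existence of a zero-cycle of degree one; see \cite{CT95}. A smooth hypersurface of dimension at least three has no nonconstant Brauer classes \cite[Appendix A]{PV}. It should therefore have a zero-cycle of degree one whenever it has one over every completion of $k$, however large its degree is.

For hypersurfaces of degree $d$ in $\pp^n$, the circle method gives a rational point under the assumption of local solubility when $n\ge (d-1)2^d$ \cite{Birch,Skinner}. Browning, Le Boudec and Sawin \cite{BLS} proved the Hasse principle for a density one set of hypersurfaces over $\Q$ with $d\le n$, cubic surfaces excepted. This says nothing about a given proper subfamily. For zero-cycles, the conjecture is known for conic bundles over $\pp^1$ by Salberger \cite{Sal}, and for many other fibrations by Harpaz and Wittenberg \cite{HW}. Colliot-Th\'el\`ene \cite{CT00} treated conic bundles over curves of any genus, and Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite{CSS} treated certain surfaces dominated by products of curves. Both of these existence results assume that Tate--Shafarevich groups are finite. Over global function fields, Tian and Xu \cite{TX} recently treated separably rationally connected varieties with a smooth model.

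We are interested in unconditional results when $n$ is only linear in $d$. We consider hypersurfaces containing a smooth conic $Q$ defined over $k$. This hypothesis is familiar for intersections of two quadrics, from work of Salberger and Harari; see \cite{Har}. Since $Q$ has points of degree two, the problem is to find a point of odd degree, and only even $d$ is of interest.

Our main result, Theorem \ref{thm:main}, finds such a point when $3n\ge 2d+10$, the hypersurface lies in a fixed dense open set, and one of the conditions of Definition \ref{def:adm} holds at each place where $Q$ is insoluble. The range includes Calabi--Yau hypersurfaces and hypersurfaces of general type. For each conic over $\Q$, the conditions hold for a positive proportion of the hypersurfaces containing it. Once $n$ exceeds roughly $d^4/6$, they hold automatically at all places of large residue characteristic. We do not prove the conjecture for every hypersurface containing a conic, since we need more at the places where $Q$ is insoluble than local solubility of $X$.

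The idea is to deform $Q$ inside $X$. We know of only one rational point on the scheme of conics in $X$, namely $Q$ itself. However, Salberger's method can be run on a curve through this point, within a single divisor class of odd degree. This is why no Tate--Shafarevich group appears.

In Section \ref{sec:prelim}, we fix notation and define the local conditions. In Section \ref{sec:general}, we show that the singular conics on a general hypersurface form an irreducible family. In Section \ref{sec:curve}, we prove the version of Salberger's method that we need. The main theorem is stated and proved in Section \ref{sec:main}. In Section \ref{sec:adm}, we study how often the local conditions hold, and Section \ref{sec:example} contains the example.

\section{Preliminary Results}\label{sec:prelim}

\subsection{The set-up}

Throughout, $k$ is a number field. For a place $v$, we write $k_v$ for the completion and, if $v$ is finite, $\oo_v$ for its ring of integers. We fix an even integer $d\ge4$ and an integer $n$ with $3n\ge 2d+10$. Equivalently,
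\begin{equation}\label{eq:range}
n-3\ge r,\qquad\text{where } r=\lceil (2d+1)/3\rceil .
\end{equation}

A \emph{conic} in $\pp^n$ is a curve of degree two in a plane. It is allowed to be singular. Consider a conic $q(x_0,x_1,x_2)=x_3=\dots=x_n=0$. A form of degree $d$ vanishing on it can be written uniquely as
\begin{equation}\label{eq:f}
f=qg+x_3f_3+\dots+x_nf_n+h,
\end{equation}
where $g,f_3,\dots,f_n$ are forms in $x_0,x_1,x_2$ and $h\in(x_3,\dots,x_n)^2$. Over any field, we say that $(q,f)$ \emph{satisfies} $(*)$ if
\begin{equation}
\text{the ideal }(q,f_3,\dots,f_n)\text{ contains every form of degree $d$ in }x_0,x_1,x_2. \tag{$*$}
\end{equation}

\begin{definition}\label{def:adm}
Let $X\subset\pp^n_k$ be defined by a form \eqref{eq:f}, and suppose that the conic $Q\subset X$ defined by $q$ is smooth. A place $v$ is \emph{admissible} if one of the following holds.
\begin{enumerate}[label=(\alph*)]
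\item The place $v$ is finite, and $q$ and $f$ can be scaled to have coefficients in $\oo_v$ so that $q$ has nonzero reduction and the reduction of $(q,f)$ satisfies $(*)$.
\item The place $v$ is finite of odd residue characteristic, and $X_{k_v}$ contains a cone over $Q$ whose vertex is a $k_v$-point outside the plane of $Q$.
\item The place $v$ is real, and a continuous path of real conics in $X$ joins $Q$ to a smooth conic with a real point.
\end{enumerate}
\end{definition}

\subsection{Conics over local and global fields}

We call a smooth conic \emph{soluble} if it has a point over its field of definition. We use the following standard facts. Over a local field, solubility is an open condition in families. A conic with good reduction is soluble, and every smooth conic becomes soluble over every quadratic extension. Over a number field, a smooth conic which is soluble at all places except possibly one is soluble. This follows from the product formula for the Hilbert symbol and the Hasse--Minkowski theorem.

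\subsection{The scheme of conics}

Let $\mathcal H$ be the scheme over $\zz$ of conics in $\pp^n$. It is a $\pp^5$-bundle over the Grassmannian of planes, and has relative dimension $3n-1$. Let $\mathbf P$ be the projective space of forms of degree $d$, and let
$$\mathcal F=\{(f,C)\in\mathbf P\times\mathcal H : f|_C=0\}.$$
Every conic imposes exactly $2d+1$ conditions on $f$, so $\mathcal F$ is a projective bundle over $\mathcal H$. Let $\mathcal D\subset\mathcal F$ be the locus where $C$ is singular, and let $\mathcal W\to\mathcal F$ be the universal conic. For $X=\{f=0\}$, we denote the fibres of $\mathcal F,\mathcal D,\mathcal W$ over $f$ by $F(X),\Delta(X),W(X)$.

The equations $q'(x_0,x_1,x_2)=0$ and $x_i=\ell_i(x_0,x_1,x_2)$ for $3\le i\le n$, with $\ell_i$ linear, give a chart $\mathbb A^{3(n-2)}\times\pp^5$ of $\mathcal H$ with coordinates $(\ell,q')$.

\begin{lemma}\label{lem:smooth}
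Suppose that $(q,f)$ satisfies $(*)$ over some field. Then the map $(f',\ell,q')\mapsto(f',q')$ from this chart of $\mathcal F$ to $\mathbf P\times\pp^5$ is smooth at $(f,0,q)$.
\end{lemma}

\begin{proof}
Locally, $\mathcal F$ is defined by the $2d+1$ equations expressing that
$$f'(x_0,x_1,x_2,\ell_3,\dots,\ell_n)\equiv0 \pmod{q'}.$$
Their derivative with respect to $\ell$ at $(f,0,q)$ is the map $\ell\mapsto\sum\ell_if_i \bmod q$. It is surjective by $(*)$, so the Jacobian criterion applies.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $q=x^2+\alpha xy+\beta y^2$, over any field. There are $r$ forms of degree $d-1$ in $x,y,z$ which, together with $q$, generate an ideal containing every form of degree $d$.
\end{lemma}

\begin{proof}
Modulo $q$, the space of forms of degree $d$ is $L_0\oplus\dots\oplus L_d$, where $L_0=\langle z^d\rangle$ and $L_i=\langle y^iz^{d-i},xy^{i-1}z^{d-i}\rangle$ for $i\ge1$. The multiples of $z^{d-1}$ span $L_0\oplus L_1$. For $1\le i\le d-3$, put
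\begin{equation}\label{eq:uw}
u_i=y^{i+1}z^{d-i-2},\qquad w_i=xy^iz^{d-i-2}+y^{i+2}z^{d-i-3}.
\end{equation}
The forms $xu_i,yu_i$ span $L_{i+2}$. Modulo $L_{i+2}$, the forms $zu_i,zw_i$ span $L_{i+1}$, and the forms $xw_i,yw_i$ span $L_{i+3}$.

Write $d-1=3a+c$ with $0\le c\le2$. Take $z^{d-1}$, together with $u_i,w_i$ for $i=1,4,\dots,3a-2$. This leaves $c$ spaces $L_j$, and for each of them we add the form $y^{j-1}z^{d-j}$. We have used $1+2a+c=r$ forms.
\end{proof}

\section{The Conics on a General Hypersurface}\label{sec:general}

In this section, we define the open set of hypersurfaces to which the main theorem applies.

\begin{proposition}\label{prop:U}
There is a dense open subset $\mathcal U\subset\mathbf P_\Q$, invariant under $\mathrm{PGL}_{n+1}$, such that every $X$ in $\mathcal U$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The schemes $X$, $F(X)$ and $W(X)$ are smooth, and $F(X)$ has pure dimension $N=3n-2d-2$.
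\item The scheme $\Delta(X)$ is geometrically irreducible of dimension $N-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The properties are invariant under $\mathrm{PGL}_{n+1}$ and under Galois conjugation. So it suffices to prove them for a general $X$ over $\overline\Q$.

The varieties $\mathcal F$ and $\mathcal W$ are smooth and irreducible. For $\mathcal W$, this is because the universal conic over $\mathcal H$ is a $\pp^4$-bundle over the variety of pointed planes. The divisor $\mathcal D$ is irreducible, being a projective bundle over the variety of singular conics.

Let $\mathcal D^\circ$ be the smooth locus of $\mathcal D\to\mathbf P$. We first show that its complement has codimension at least two in $\mathcal D$. Double lines have codimension two among singular conics, and $\mathrm{PGL}_{n+1}$ acts transitively on the other singular conics. So we may work in the fibre of $\mathcal D$ over the conic given by $q=x_0^2+x_1^2$. The discriminant hypersurface in $\pp^5$ is smooth at $q$. By Lemma \ref{lem:smooth}, it is therefore enough to show that the closed set $Z$ of tuples $(f_3,\dots,f_n)$ for which $(*)$ fails has codimension at least two.

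Let $Z_i\supset Z$ be the set where $(*)$ fails once $f_i$ is omitted. It is a proper closed subset, by \eqref{eq:range} and Lemma \ref{lem:forms}. Suppose that $Z$ contains the hypersurface defined by an irreducible polynomial $P$. This hypersurface is then a component of $Z_i$. Since the definition of $Z_i$ does not involve $f_i$, neither does $P$. This holds for every $i$, which is absurd.

In particular, $\mathcal D$ dominates $\mathbf P$. Generic smoothness now gives (i), and the general fibre of $\mathcal D$ has dimension $N-1$.

Let $\widetilde{\mathcal D}$ be the normalization of $\mathcal D$, and let $\widetilde{\mathcal D}\to\mathbf P'\to\mathbf P$ be the Stein factorization. Suppose that $\mathbf P'\to\mathbf P$ is ramified along a prime divisor $E'$ with image $E$. Some prime divisor of $\widetilde{\mathcal D}$ dominates $E'$, and it has multiplicity greater than one in the pull back of $E$. This divisor meets $\mathcal D^\circ$, where the pull back of $E$ is reduced, a contradiction. By purity of the branch locus, $\mathbf P'\to\mathbf P$ is \'etale, and hence an isomorphism. The general fibre of $\widetilde{\mathcal D}\to\mathbf P$ is thus connected and normal. It is therefore irreducible, which gives (ii).
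\end{proof}

\begin{remark}\label{rem:meets}
Every $X$ in $\mathcal U$ contains a smooth conic over the algebraic closure, since $\dim\Delta(X)<\dim F(X)$. All smooth conics are projectively equivalent over that field. Hence, for any smooth conic $Q$, the set $\mathcal U$ contains a dense open subset of the linear system of hypersurfaces containing $Q$.
\end{remark}

\section{Families of Conics over a Curve}\label{sec:curve}

The argument in this section is a variant of the method of Salberger \cite{Sal}, as extended to curves of any genus by Colliot-Th\'el\`ene \cite{CT00}. We give a full proof of the case that we use.

Let $B$ be a smooth projective geometrically connected curve over $k$, and let $W\to B$ be a family of conics with smooth generic fibre. We write $B_v=B_{k_v}$. A divisor on $B_v$ is \emph{soluble} if, at each closed point $y$ in its support, the fibre $W_y$ is smooth and soluble over $k_v(y)$.

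\begin{proposition}\label{prop:curve}
Suppose that $W\to B$ has a singular fibre over at most one closed point. Let $b\in B(k)$ be a point with smooth fibre. Suppose that, for every place $v$, the class of $b$ in $\Pic(B_v)/2$ contains a soluble divisor. Then $B$ has a closed point of odd degree with soluble fibre.
\end{proposition}

\begin{proof}
For each $v$, write $b\sim D_v-2E_v$, where $D_v$ is effective, reduced and soluble. This is possible by reducing the coefficients of a soluble divisor modulo $2$. If $W_b$ is soluble over $k_v$, as it is for almost all $v$, we take $D_v=b$ and $E_v=0$. Let $m$ be the closed point with singular fibre. If there is none, let $m\ne b$ be any closed point disjoint from all the $D_v$.

Choose an effective divisor $H$ on $B$, disjoint from $m$, such that
\begin{equation}\label{eq:deg}
\deg(H-E_v)>2g(B)+\deg m\qquad\text{for all }v.
\end{equation}
Let $L=\oo(b+2H)$, with canonical section $s_0$. For a section $s$ of $L$, we write $s(m)$ for the value of $s/s_0$ at $m$. Fix isomorphisms $L_{k_v}\cong\oo(D_v)\otimes\oo(H-E_v)^{\otimes2}$, and let $t_v$ be the canonical section of $\oo(D_v)$.

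Choose a finite set $S$ of places, containing the infinite ones, with the following properties. The curve $B$ has a smooth projective model $\mathcal B$ over $\oo_{k,S}$ to which $L$ and $W$ extend. The closure $\mathfrak m$ of $m$ is $\operatorname{Spec}\oo_{k(m),S}$, and the conics outside $\mathfrak m$ are smooth. The section $s_0$ generates $L$ along $\mathfrak m$. Finally, $s\mapsto s(m)$ maps $H^0(\mathcal B,L)$ onto $\oo_{k(m),S}$. The last property can be arranged because $H^1(B,L(-m))=0$.

\medskip
\noindent\emph{Step 1: the value at $m$.} Let $v\in S$. As $h$ runs over the sections of $\oo(H-E_v)$ that are invertible along $m$, the value $(t_vh^2)(m)$ runs over a full square class in $(k(m)\otimes_k k_v)^*$, by \eqref{eq:deg}. By weak approximation and the existence of prime ideals in ray classes, there is $\sigma\in k(m)^*$ which lies in this class for each $v\in S$ and generates a prime ideal $\mathfrak p$ of $\oo_{k(m),S}$.

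\medskip
\noindent\emph{Step 2: local sections.} For $v\in S$, we construct $s_v\in H^0(B_v,L)$ with $s_v(m)=\sigma$ and with reduced soluble divisor.

Choose $h$ with $(t_vh^2)(m)=\sigma$. By \eqref{eq:deg}, the linear system spanned by $h$ and the sections vanishing on $m$ has no base points. So we may also assume that $G=\dv h$ is reduced and disjoint from $D_v$. Again by \eqref{eq:deg}, a section $u$ of $L(-m)$ can be given arbitrary values on $G$. At a point $y$ of $G$, the value of $-u/t_v$ is well defined up to squares in $k_v(y)$. We choose $u$ so that this value is nonzero, and is a nonsquare unless $k_v(y)=\mathbb C$. Put
$$s_v=t_vh^2+\varepsilon^2u,$$
where $\varepsilon\in k_v^*$ is small.

Near each point of $D_v$, the section $s_v$ has one simple zero, with the same residue field. Its fibre is soluble. Near a point $y$ of $G$, we can use $h$ as a local parameter, and the equation becomes $h^2=\varepsilon^2(-u/t_v)$. This has two simple roots near $y$. Unless $k_v(y)=\mathbb C$, they are conjugate over a fixed quadratic extension of $k_v(y)$. The conic $W_y$ is soluble over this extension, and so are the nearby fibres. We have accounted for all the zeros of $s_v$, so $\dv s_v$ is reduced and soluble. The same then holds for every section close enough to $s_v$.

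\medskip
\noindent\emph{Step 3: a global section.} By Tsen's theorem, $W\to B$ has a section over a finite extension of $k$. Let $v_0\notin S$ be a place that splits completely in this extension. Then every fibre of $W_{k_{v_0}}\to B_{v_0}$ has a rational point.

The affine space of sections with $s(m)=\sigma$ has an $S$-integral point. By strong approximation, it has a $k$-point $s$ which is close to $s_v$ for $v\in S$ and integral outside $S\cup\{v_0\}$. The divisor of $s$ has odd degree, so it contains a closed point $y$ of odd degree. By construction, $W_y$ is smooth, and it is soluble at all places of $k(y)$ above $S\cup\{v_0\}$.

Let $w$ be any other place of $k(y)$. If the reduction of $y$ at $w$ is not on $\mathfrak m$, then $W_y$ has good reduction at $w$. Otherwise, the reduction is a zero of $\sigma$ on $\mathfrak m$, and so it is the point $\mathfrak p$. Since $\sigma$ has a simple zero there, the zero scheme of $s$ in $\mathcal B$ is regular at $\mathfrak p$. Hence at most one place $w$ is centred at $\mathfrak p$. The conic $W_y$ is therefore soluble at all places but possibly one, and so it is soluble.
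\end{proof}

\section{Existence of Points of Odd Degree}\label{sec:main}

We now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge4$ be even, let $3n\ge2d+10$, and let $\mathcal U$ be as in Proposition \ref{prop:U}. Let $X\in\mathcal U(k)$ contain a smooth conic $Q$ defined over $k$. Suppose that every place at which $Q$ is insoluble is admissible. Then $X$ has a closed point of odd degree, and hence a zero-cycle of degree one.
\end{theorem}

Let $b\in F(X)(k)$ be the point corresponding to $Q$, and let $F$ be the connected component of $F(X)$ containing $b$. It is smooth, projective and geometrically connected, of dimension $N\ge 8$. Fix a projective embedding of $\mathcal H$ over $\zz$. Let $T_e$ be the vector space of $(N-1)$-tuples of forms of degree $e$ on this projective space that vanish at $b$. For $\varphi\in T_e$, let $B_\varphi\subset F$ be the zero scheme of $\varphi$.

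For $e\ge2$, Bertini's theorem gives a dense open subset $T_e^\circ\subset T_e$ over which $B_\varphi$ is a smooth geometrically connected curve. This curve carries the family of conics induced by $W(X)$. We first show how to obtain the local hypothesis of Proposition \ref{prop:curve}.

\begin{lemma}\label{lem:local}
Let $v$ be admissible. For all sufficiently divisible $e$, there is a nonempty open subset $\Omega_v\subset T_e(k_v)$ such that, for $\varphi\in\Omega_v\cap T_e^\circ(k_v)$, the class of $b$ in $\Pic(B_\varphi)/2$ contains a soluble divisor.
\end{lemma}

\begin{proof}
We treat the three cases of Definition \ref{def:adm} in turn. We write $B$ for $B_\varphi$ and $J$ for its Jacobian. As $b\in B(k_v)$, we have $\Pic^0(B)=J(k_v)$.

\medskip
\noindent\emph{Case (a).} The scaled form $f$ defines a scheme of conics $\mathfrak F$ over $\oo_v$. The point $b$ extends to a section of $\mathfrak F$, with reduction $\bar b$. By Lemma \ref{lem:smooth}, the map from $\mathfrak F$ to $\pp^5_{\oo_v}$ is smooth at $\bar b$. So $\mathfrak F$ is smooth at $\bar b$, and a local equation $\delta$ for the locus of singular conics does not vanish identically on the special fibre.

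Let $t_1,\dots,t_N$ generate the ideal of the section $b$ at $\bar b$. The reduction of $\delta$ is a nonzero power series in the $t_i$. It has finitely many prime factors, so it stays nonzero after the substitution $t_N=t_1^a$ for all large $a$. Repeating this, we find $a_2,\dots,a_N$ such that it stays nonzero after all the substitutions $t_i=t_1^{a_i}$. Clearing denominators that are invertible at $\bar b$ in the functions $t_i-t_1^{a_i}$, we obtain an integral tuple in $T_e(k_v)$ for every large $e$. Let $\Omega_v$ be the set of integral tuples with the same reduction.

For $\varphi\in\Omega_v\cap T_e^\circ(k_v)$, let $\mathcal B$ be the normalization of the closure of $B$ in $\mathfrak F$. It is smooth at $\bar b$. Let $Z$ be the component of its special fibre through $\bar b$. The conic over the generic point of $Z$ is smooth. Over a henselian discrete valuation ring, any proper subset of the components of the special fibre of a normal proper flat curve can be contracted, giving a projective model \cite[Section 6.7, Theorem 1 and Proposition 4]{BLR}. Let $\mathcal B'$ be obtained by contracting all components other than $Z$. The section $b$ is still a Cartier divisor on $\mathcal B'$.

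There is a nonempty finite set $\Xi$ of closed points of $\mathcal B'$ such that the family of conics extends to a smooth family near every other point of the special fibre. Let $\mathcal L$ be a high power of an ample line bundle on $\mathcal B'$. Both $\mathcal L$ and $\mathcal L(b)$ have sections that vanish nowhere on $\Xi$. Let $D_0$ and $D_1$ be their divisors on $B$. The conics over the points of $D_0$ and $D_1$ have good reduction. So $D_1-D_0$ is soluble, and it is linearly equivalent to $b$.

\medskip
\noindent\emph{Case (b).} The cone spans a $\pp^3$. Take a pencil of planes in this $\pp^3$ containing the plane of $Q$. Its sections of the cone form a curve $\Lambda\cong\pp^1$ in $F_{k_v}$ through $b$. One plane of the pencil contains the vertex, so some $c\in\Lambda(k_v)$ with $c\ne b$ corresponds to a conic with a $k_v$-point. Since $W(X)$ is smooth and is flat over $F(X)$, there are points of $F(k_v)$ arbitrarily close to $c$ whose conics are smooth and soluble.

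Choose a hypersurface $\{\psi=0\}$ meeting $\Lambda$ in just one point, which is rational and different from $b$ and $c$. Let $U\subset F_{k_v}$ be its complement. Then $\Lambda\cap U\cong\mathbb A^1$, and its conormal bundle is free. So there is a map $\rho=(\rho_1,\dots,\rho_N):U\to\mathbb A^N$ which is \'etale along $\Lambda\cap U$, maps this curve isomorphically onto the first axis, and sends $b$ to $0$.

Let $\mathbb D$ be a closed disc about $0$ containing $\rho_1(c)$. By the rigid analytic implicit function theorem, any regular functions of bounded degree close enough to $\rho_2,\dots,\rho_N$ have a common zero locus containing an analytic copy of $\mathbb D$, parametrized by $\rho_1$ and varying continuously with the functions. Choose $b'\in F(k_v)$ very close to $c$ with soluble conic, and apply this to the functions
$$\rho_i-\frac{\rho_i(b')}{\rho_1(b')}\,\rho_1\qquad(2\le i\le N).$$
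They vanish at $b$ and $b'$. Multiplying them by a power of $\psi$ gives a tuple in $T_e(k_v)$, and we let $\Omega_v$ be a small neighbourhood of this tuple. For $\varphi\in\Omega_v\cap T_e^\circ(k_v)$, we obtain a map $\mathbb D\to B$ passing through $b$ and through a $k_v$-point $b''$ with soluble conic.

Let $A$ be the Tate algebra of $\mathbb D$. Pull back the covering $[2]:J\to J$ along the map $\operatorname{Spec}A\to J$ given by $y\mapsto y-b$. For each finite extension $K/k_v$, the ring $A\otimes K$ is a principal ideal domain. As the residue characteristic is odd, each of its units is a constant times a square. Hence $H^1(A\otimes\bar k_v,\mu_2)=0$, and our $J[2]$-torsor is geometrically trivial. It has a rational point above $b$, so it is trivial. Thus $b''-b\in2J(k_v)$.

\medskip
\noindent\emph{Case (c).} There is an embedded smooth arc in the manifold $F(\R)$ from $b$ to a point $b'$ with soluble conic. Extend it slightly at both ends. In a tubular neighbourhood, it is the zero set of $N-1$ smooth functions with independent differentials. Let $\psi$ be the sum of the squares of the projective coordinates. By the Weierstrass approximation theorem, we can approximate these functions in the $C^1$ topology, on a compact neighbourhood of the original arc, by functions $\varphi_i/\psi^{e/2}$ with $\varphi_i$ forms of degree $e$. After subtracting small constants, we may assume that they vanish at $b$.

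For all tuples in a small neighbourhood $\Omega_v$ of $(\varphi_i)$, the real zero set contains an arc from $b$ to a point $b''$ near $b'$. The conic over $b''$ is soluble. The class $b''-b$ lies in the identity component of $J(\R)$, which is a divisible group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be the finite set of places where $Q$ is insoluble. Choose $e\ge2$ such that Lemma \ref{lem:local} applies to every $v\in\Sigma$. By Proposition \ref{prop:U}, the set $\Delta=\Delta(X)\cap F$ is either empty or irreducible of dimension $N-1$. In the second case, consider
$$I=\{(\varphi,c)\in T_e\times\Delta : \varphi(c)=0\}.$$
Since $b\notin\Delta$, this is a vector bundle over $\Delta$, and so it is irreducible of dimension $\dim T_e$. It surjects onto $T_e$ because $\Delta$ is projective of dimension $N-1$. So $I\to T_e$ is generically finite.

By Hilbert's irreducibility theorem with approximation \cite{Eke}, the points of $T_e^\circ(k)$ whose fibre in $I$ is a single closed point are dense in $\prod_{v\in\Sigma}T_e(k_v)$. Choose such a point $\varphi$ in $\prod_{v\in\Sigma}\Omega_v$. If $\Delta$ is empty, choose any $\varphi\in T_e^\circ(k)$ in this product.

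The family of conics over $B_\varphi$ has a singular fibre over at most one closed point. The local hypothesis of Proposition \ref{prop:curve} holds at $v\in\Sigma$ by Lemma \ref{lem:local}. At the other places, $b$ is itself a soluble divisor. So there is a closed point $y$ of odd degree such that the conic $W_y\subset X_{k(y)}$ has a $k(y)$-point. Its image in $X$ is a closed point of odd degree. Combining it with a zero-cycle of degree two on $Q$ gives a zero-cycle of degree one.
\end{proof}

\begin{remark}\label{rem:generic}
These zero-cycles are not given by rational functions of the coefficients of $f$. Suppose that $Q(k)=\emptyset$. Let $V$ be the vector space of forms vanishing on $Q$, and let $\mathcal X\subset V\times\pp^n$ be the universal hypersurface. The complement of $V\times Q$ in $\mathcal X$ is a vector bundle over $\pp^n\setminus Q$, so its Chow groups are generated by linear sections. By the localization sequence, the Chow group of zero-cycles of the generic fibre $\mathcal X_{k(V)}$ is generated by a linear section and by points of $Q_{k(V)}$. All of these have even degree.
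\end{remark}

\section{Verifying the Local Conditions}\label{sec:adm}

We first show that the theorem applies to many hypersurfaces through any given conic.

\begin{corollary}\label{cor:density}
Let $d\ge4$ be even and $3n\ge2d+10$. Let $Q$ be the smooth conic defined by a primitive form $q\in\zz[x_0,x_1,x_2]$. Order the integral forms of degree $d$ vanishing on $Q$ by the maximum absolute value of their coefficients. Then those defining a smooth hypersurface with a zero-cycle of degree one have positive lower density. If $Q(\R)\ne\emptyset$, this lower density tends to $1$ as $n\to\infty$ with $d$ and $q$ fixed.
\end{corollary}

\begin{proof}
By Remark \ref{rem:meets}, the forms outside $\mathcal U$ have density zero.

Let $p$ be a prime at which $Q$ is insoluble. The reduction of $Q$ is singular, and its singular locus is a linear space defined over $\mathbb F_p$. So, after scaling and a change of variables, $q$ modulo $p$ has the shape in Lemma \ref{lem:forms}. Hence a proportion $\theta_p>0$ of $r$-tuples of ternary forms of degree $d-1$ over $\mathbb F_p$ generate, together with $q$, all forms of degree $d$. The forms $f_3,\dots,f_n$ in \eqref{eq:f} are independent and uniformly distributed modulo $p$. Splitting them into blocks of size $r$, we see that condition (a) holds on a set of congruence classes of density
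$$\rho_p\ge1-(1-\theta_p)^{\lfloor(n-2)/r\rfloor}>0.$$
If $Q(\R)\ne\emptyset$, both assertions follow from Theorem \ref{thm:main} and the Chinese remainder theorem.

If $Q(\R)=\emptyset$, it remains to find a nonempty open set of real forms vanishing on $Q$ for which (c) holds. This suffices because (c) is invariant under scaling. Put $q_t=x_0^2+x_1^2+tx_2^2$. By Lemma \ref{lem:forms}, there is a real form $f^0=\sum x_if_i$ such that $(q_0,f^0)$ satisfies $(*)$. Restrict $\ell$ to a subspace on which the derivative in the proof of Lemma \ref{lem:smooth} is an isomorphism. By the implicit function theorem, there is $\varepsilon>0$ such that, for $|t|\le\varepsilon$ and $f$ near $f^0$, there is a unique small $\ell(f,t)$ with $(f,\ell(f,t),q_t)\in\mathcal F$. It is continuous in $t$.

After scaling and a real change of variables, we may assume that $q=q_\varepsilon$. The form $f^0$ vanishes on $Q$. If $f$ is near $f^0$ and vanishes on $Q$, then $\ell(f,\varepsilon)=0$ by uniqueness. Letting $t$ run from $\varepsilon$ to $-\varepsilon$ gives the path required in (c).
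\end{proof}

With more variables, no condition on the reduction of $X$ is needed.

\begin{corollary}\label{cor:large}
For each even $d\ge4$, there is a constant $p_0(d)$ with the following property. Suppose that
$$n\ge \tfrac16\,d(d+1)(d^2+d+1)+3.$$
Let $Q$ be a smooth conic over a number field $k$, soluble at the real places and at the places of residue characteristic at most $p_0(d)$. Then every $X\in\mathcal U(k)$ containing $Q$ has a zero-cycle of degree one.
\end{corollary}

\begin{proof}
We check (b) at the remaining finite places. The cone over $Q$ with vertex $(0:0:0:a_3:\dots:a_n)$ lies in $X$ if and only if
$$f(x_0,x_1,x_2,sa_3,\dots,sa_n)\equiv0\pmod q.$$
For $1\le j\le d$, the coefficient of $s^j$ gives $2(d-j)+1$ homogeneous equations of degree $j$ in the $a_i$. The sum of the squares of their degrees is
$$\nu=\sum_{j=1}^d\bigl(2(d-j)+1\bigr)j^2=\tfrac16\,d(d+1)(d^2+d+1)<n-2.$$
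By the Ax--Kochen theorem \cite{AK}, a system of forms of these degrees in $\nu+1$ variables has a nontrivial zero over every $p$-adic field, once $p$ exceeds a bound depending only on the degrees. We take $p_0(d)\ge2$ to be such a bound, and apply Theorem \ref{thm:main}.
\end{proof}

\section{Worked Example}\label{sec:example}

Take $k=\Q$, $d=16$ and $n=14$, so that $3n=2d+10$. A smooth hypersurface $X$ of degree $16$ in $\pp^{14}$ has canonical bundle $\oo_X(1)$, and so it is of general type. Write $x,y,z$ for $x_0,x_1,x_2$, and let $Q$ be defined by
$$q=x^2+xy+y^2-10z^2.$$
The Hilbert symbol $(-3,10)_v$ is $-1$ exactly for $v=2$ and $v=5$. These are therefore the places where $Q$ is insoluble. At both of them, $q$ reduces to $x^2+xy+y^2$.

In this case, the forms in \eqref{eq:uw} are
$$u_i=y^{i+1}z^{14-i},\qquad w_i=xy^iz^{14-i}+y^{i+2}z^{13-i}.$$
Let $f$ be any integral form of degree $16$ that vanishes on $Q$ and satisfies
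$$f\equiv x_3z^{15}+\sum_{j=0}^{4}\bigl(x_{4+2j}\,u_{3j+1}+x_{5+2j}\,w_{3j+1}\bigr)$$
modulo the ideal generated by $10$, $q$, $x_{14}$ and $(x_3,\dots,x_{14})^2$. By the proof of Lemma \ref{lem:forms}, the pair $(q,f)$ satisfies $(*)$ modulo $2$ and modulo $5$. Both places are therefore admissible.

These forms make up a union of congruence classes in the lattice of forms vanishing on $Q$. By Remark \ref{rem:meets}, all of them outside a proper Zariski closed subset lie in $\mathcal U$. For each such $f$, Theorem \ref{thm:main} gives a closed point of odd degree on the hypersurface of general type $f=0$. By Remark \ref{rem:generic}, the generic hypersurface containing $Q$ has no such point.

\end{document}
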